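\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{{\rm id}}
\newcommand{\R}{{\cal R}}
\newcommand{\OO}{{\cal O}}

\begin{document}

\title{Minimal uncertainty of coherent states\\ for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_q$, $0<q<1$, be the standard deformation of a simply connected compact semisimple Lie group. The family of coherent states of an irreducible representation turns each state into a density operator on a quantum flag manifold. We prove that the density of the lowest weight state majorizes all the others, for every $G$ and every representation. For every irreducible representation of $SU_q(n)$ we also prove the sharp $L^p$ inequalities and the Lieb--Wehrl entropy inequality relative to the Haar state. In each case the extremal state is unique.
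\end{abstract}

\noindent{\bf AMS classification:} 20G42, 81R30, 46L67, 81P17
\bigskip

Coherent states of a compact Lie group are its most concentrated states. {\sc Delbourgo} and {\sc Fox}~(\cite{DF}) showed that they minimize the dispersion of the Casimir element. A deeper form of this property goes back to {\sc Wehrl}~(\cite{We}): they should minimize the entropy of the Husimi function $g\mapsto|\langle\psi,gv\rangle|^2$. {\sc Lieb}~(\cite{Li}) proved this for the Heisenberg group. {\sc Lieb} and {\sc Solovej}~(\cite{LS1,LS2}) proved it for $SU(2)$ and for symmetric representations of $SU(n)$, by way of majorization theorems for certain quantum channels. For general compact semisimple groups, {\sc Sugita}~(\cite{Su}) treated the integer moments, and {\sc H.~Zhang}~(\cite{Zh}) has recently settled the entropy and all real moments.

Coherent states for quantum groups were constructed by {\sc Jur\v{c}o} and {\sc \v{S}\v{t}ov\'{\i}\v{c}ek}~(\cite{JS}), and for more general Hopf algebras by {\sc \v{S}koda}~(\cite{Sk}). They form a single {\it family} $C$, parametrized by a noncommutative space, and this family resolves the identity. Its minimal uncertainty properties are the open question of~\cite[Section 8]{Sk}. A quadratic measure of indeterminacy had been studied by {\sc Delbourgo} and {\sc R.~B.~Zhang}~(\cite{DZ}). We know of no entropic result, even for $SU_q(2)$. The proof in~\cite{Zh} uses the chain rule and a pointwise identity for the Husimi function, which is now an operator.

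The von Neumann algebra of a quantum flag manifold is a factor of type~I. It therefore carries {\it two} natural integrals, the trace and the Haar state, and there are two Wehrl problems. We solve the first for all $G_q$, in the strong form of majorization (Theorem~\ref{th:maj}). This gives the sharp bound for every concave spectral functional, with uniqueness and stability. We solve the second for all irreducible representations of $SU_q(n)$, for the entropy and all $L^p$ norms with $1<p<\infty$ (Theorem~\ref{th:sun}). For the other groups we solve it at $p=2$ only (Theorem~\ref{th:two}).

All three proofs start from the observation that the $R$-matrix is a sum of squares, $\sum_jA_j^*\otimes A_j$. This lets us reorder a Husimi operator with positive coefficients. The use of a positive reordering together with convexity is borrowed from~\cite{LS1} and from the solution of the Gaussian optimizer problem~(\cite{GHG,MGH}). For Theorem~\ref{th:sun} we approach the flag manifold through tensor powers of the vector representation, guided by its description as a Poisson boundary~(\cite{Iz,INT}), and control each step by operator inequalities. At $q=1$, channels which add or remove one box of a Young diagram are studied in~\cite{Re}.

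\medskip
{\bf Notation.} $G$ is simply connected, compact and semisimple, and $0<q<1$. Short roots have $(\alpha,\alpha)=2$. As usual $\rho$ is the half sum of the positive roots, $w_0$ is the longest element of the Weyl group, and $\lambda^*=-w_0\lambda$. For dominant weights, $\mu\to\infty$ means that $(\mu,\alpha_i)\to\infty$ for every simple root $\alpha_i$. Inner products are linear in the second argument. We fix a dominant integral weight $\lambda\ne0$ and write $V=V_\lambda$. Unit highest and lowest weight vectors of $V$ are $v_+$ and $v_-$, and $\tau_-=|v_-\rangle\langle v_-|$.

\section{Prerequisites on quantum flag manifolds}

We use the conventions of~\cite{Ja,NT} for $U_q\mathfrak g$:
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
F_i^*=K_i^{-1}E_i .
\]
The subalgebras generated by the $E_i$ and by the $F_i$ are $U^+$ and $U^-$. A {\bf module} is a finite dimensional $*$-representation of type~1. Let $P_m$ be the projection onto the weight $m$, and put $K_\nu=\sum_mq^{(\nu,m)}P_m$ for real $\nu$. An operator is {\bf invariant} if it commutes with $U_q\mathfrak g$.

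A module $M$ gives a unitary $U=U^M\in\End M\otimes\OO(G_q)$, with entries $u_{\xi,\eta}=\langle\xi|U|\eta\rangle$. The state
\[
\varphi_M=\Tr(\varrho_M\,\cdot\,),\qquad \varrho_M=K_{2\rho}/\Tr K_{2\rho},
\]
satisfies $(\varphi_M\otimes\id)(U^*(y\otimes1)U)=\varphi_M(y)1$. An invariant operator $T$ on $M\otimes M'$ commutes with $U_1U_2$, that is,
\begin{equation}\label{eq:inv}
U_1^*TU_1=U_2TU_2^* .
\end{equation}
Hence $(\varphi_M\otimes\id)(T)$ is invariant on $M'$.

The {\bf $R$-matrix} acts invertibly on every tensor product of two modules and satisfies $\R\Delta(x)=\Delta^{\rm op}(x)\R$. It has the form~(\cite[Ch.~7]{Ja})
\begin{equation}\label{eq:R}
\R=\Big(\sum_{\beta\ge0}\Theta_\beta\Big)\sum_{m,m'}q^{-(m,m')}P_m\otimes P_{m'},
\qquad \Theta_\beta\in U^+_\beta\otimes U^-_{-\beta},\quad \Theta_0=1\otimes1 .
\end{equation}
On a component $V_\nu\subset V_\mu\otimes V_{\mu'}$, the operator $\Gamma=\R_{21}\R$ is the scalar $q^{c(\mu)+c(\mu')-c(\nu)}$, where $c(\nu)=(\nu,\nu+2\rho)$~(\cite[Ch.~8]{KS}). Since $c(\nu)\le c(\mu+\mu')$,
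\begin{equation}\label{eq:top}
0<\Gamma\le q^{-2(\mu,\mu')}\qquad\mbox{on }V_\mu\otimes V_{\mu'} .
\end{equation}

The algebra $\OO(SU_q(2))$, with matrix
$\left(\begin{smallmatrix}\mathsf a&-q\mathsf c^*\\ \mathsf c&\mathsf a^*\end{smallmatrix}\right)$, acts on $\ell^2(\mathbb Z_+)$ by $\mathsf ae_n=\sqrt{1-q^{2n}}\,e_{n-1}$ and $\mathsf ce_n=-q^ne_n$. Each simple root thus gives a representation $\pi_i$ of $\OO(G_q)$. Fix a Weyl group element $w$ with $w\lambda=w_0\lambda$, and a reduced word $w=s_{i_1}\cdots s_{i_l}$. {\sc Soibelman}'s representation is $\pi=\pi_{i_1}\otimes\dots\otimes\pi_{i_l}$, on $H=\ell^2(\mathbb Z_+^l)$. Put
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad
\deg e_n=\sum_kn_k\beta_k,\qquad
D=\frac{q^{2(\rho,\deg)}}{\Tr q^{2(\rho,\deg)}} .
\]

Let $h$ be the Haar state and $\mathbb T$ the maximal torus. For $w=w_0$, {\sc Reshetikhin} and {\sc Yakimov}~(\cite[Theorem 5.2]{RY}, written there for $q>1$) proved that
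\begin{equation}\label{eq:haar}
h(x)=\Tr(D\,\pi(x)),\qquad x\in\OO(G_q/\mathbb T).
\end{equation}
Thus $L^\infty(G_q/\mathbb T)=B(H)$, and $D$ is the density of $h$ (see also~\cite{To}). The shortest admissible $w$ describes in the same way the partial flag manifold attached to $\lambda$~(\cite[Section 2]{NT}).

Define
\[
f_\psi=\pi(u_{\psi,v_+})\quad(\psi\in V),\qquad
Z(\nu)=\prod_{\alpha>0}\frac{1-q^{2(\rho,\alpha)}}{1-q^{2(\nu+\rho,\alpha)}},\qquad
\kappa=q^{-2(\rho,w_0\lambda)}K_{2\rho}\in\End V .
\]
If $(\lambda,\alpha_i)=0$, then $\pi_i(u_{\psi,v_+})=\langle\psi,v_+\rangle1$. So passing from $w$ to $w_0$ replaces $f_\psi$ by $f_\psi\otimes1$, and $D$ by its tensor product with a fixed density operator.

\begin{lem}\label{lem:f}
(a) The operator $f_{v_-}$ is diagonal, and $|f_{v_-}|=q^{(\lambda^*,\deg)}$.

(b) If $\psi$ has weight $m$, then $f_\psi$ lowers the degree by $m-w_0\lambda$. Hence $f_\psi D^s=D^sf_{\kappa^s\psi}$ for all $\psi\in V$ and $s>0$.

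(c) $\Tr(Df_\psi f_\chi^*)=Z(\lambda)\langle\psi,\chi\rangle$.
\end{lem}

\begin{proof}
Part (a) is due to Soibelman; see~\cite[Proposition 4.3]{RY} and~\cite[Section 2]{NT}.

For (b), let $\xi,\xi'$ have weights $m,m'$. Then $\pi_i(u_{\xi,\xi'})$ vanishes unless $m-m'\in\mathbb Z\alpha_i$, and it lowers $n$ by the integer $d$ with $d\alpha_i=m-s_im'$. Indeed, this holds for the four generators of $\OO(SU_q(2))$ and is compatible with products. Expand $f_\psi$ by the coproduct in a weight basis. A term with successive weights $m=m_0,m_1,\dots,m_l=\lambda$ lowers the degree by
\[
\sum_ks_{i_1}\cdots s_{i_{k-1}}(m_{k-1}-s_{i_k}m_k)=m-w\lambda .
\]

For (c), invariance of $h$ and Schur's lemma show that $h(u_{\psi,v_+}u_{\chi,v_+}^*)$ is a constant multiple of $\langle\psi,\chi\rangle$. This is the resolution of unity of~\cite{Sk}. Use~(\ref{eq:haar}), and compute the constant at $\psi=\chi=v_-$ from (a).
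\end{proof}

\section{The $R$-matrix as a sum of squares}

The next lemma is a form of the known positivity of {\sc Lusztig}'s form, obtained as a limit of contravariant forms (cf.~\cite[Ch.~19]{Lu}). The signs matter here, so we include a proof.

\begin{lem}\label{lem:theta}
Each $U^-_{-\beta}$ has a basis $(y_{\beta a})_a$ with $\Theta_\beta=\sum_aK_\beta y_{\beta a}^*\otimes y_{\beta a}$.
\end{lem}

\begin{proof}
Let $v_\nu$ be a unit highest weight vector of $V_\nu$. For $y\in U^-_{-\beta}$ put
\[
\ell_\nu(y)=q^{(\nu,\beta)}\big(\langle v_\nu,(\,\cdot\,)\,yv_\nu\rangle\otimes\id\big)(\Theta_\beta)\in U^-_{-\beta}.
\]
Take the matrix element of $\R\Delta(F_i)=\Delta^{\rm op}(F_i)\R$ between $\langle v_\nu|$ and $|yv_\nu\rangle$ in the first factor. Since $\langle v_\nu|F_i=0$, we get
\[
\ell_\nu(F_iy)=F_i\ell_\nu(y)-q^{(2\nu-\beta,\alpha_i)}\ell_\nu(y)F_i .
\]
This holds in every module, hence in $U^-$. As $\ell_\nu(1)=1$ and $q<1$, induction on the height of $\beta$ gives $\ell_\nu(y)\to y$ as $\nu\to\infty$.

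Choose any basis $(z_a)$ of $U^-_{-\beta}$ and write $\Theta_\beta=\sum\theta_{ab}K_\beta z_a^*\otimes z_b$. Let ${\cal G}_\nu\ge0$ be the Gram matrix of the vectors $q^{(\nu,\beta)}z_av_\nu$. The limit above says that $\theta^t{\cal G}_\nu\to1$. Thus $\theta^t$ is invertible and its inverse is a limit of positive matrices. So $\theta$ is positive definite. Write $\theta=N^*N$ and take $y_{\beta a}=\sum_bN_{ab}z_b$.
\end{proof}

Substitute this in~(\ref{eq:R}) and move the weight projections through the $y_{\beta a}$. We obtain
\begin{equation}\label{eq:Rsq}
\R=\sum_{\beta,a}q^{(\beta,\beta)}\sum_{m,m'}q^{-(m,m')}\,(P_my_{\beta a})^*\otimes P_{m'}y_{\beta a},
\end{equation}
where $y_0=1$. In particular $\R_{21}=\R^*$ and $\Gamma=\R^*\R$.

\begin{prop}\label{prop:sq}
There is a finite family $A_j\in\End V$ with $q^{(\lambda,\lambda)}\R=\sum_jA_j^*\otimes A_j$ on $V\otimes V$, and with the following properties.

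(i) The family contains a nonzero multiple of every nonzero operator $P_my_{\beta a}$. For every $\psi\ne0$, some $A_j\psi$ is a nonzero multiple of $v_-$.

(ii) $A_jv_-=a_jv_-$ and $A_j^*v_+=a_j'v_+$, with $\sum|a_j|^2=\sum|a_j'|^2=1$.

(iii) For all $\psi,\phi,\chi\in V$,
\begin{align}
u_{\psi,v_+}u_{\psi,v_+}^*&=\sum_ju_{A_j\psi,v_+}^*\,u_{A_j\psi,v_+},\label{eq:col}\\
u_{v_-,\phi}^*u_{v_-,\chi}&=\sum_ju_{v_-,A_j^*\chi}\,u_{v_-,A_j^*\phi}^* .\label{eq:row}
\end{align}
\end{prop}

\begin{proof}
Since $q<1$, the kernel $q^{-(m,m')}=e^{|\log q|(m,m')}$ is strictly positive definite on the finite set of weights of $V$. Hence
\[
q^{(\lambda,\lambda)-(m,m')}=\epsilon\,\delta_{mm'}+\sum_k\overline{d_k(m)}\,d_k(m')
\]
for some $\epsilon>0$ and some functions $d_k$. By~(\ref{eq:Rsq}) we may take for the $A_j$ the nonzero operators among
\[
\sqrt\epsilon\,q^{(\beta,\beta)/2}P_my_{\beta a},\qquad
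q^{(\beta,\beta)/2}\sum_md_k(m)P_my_{\beta a}.
\]
The vectors $y_{\beta a}^*v_-$ span $U^+v_-=V$. So for $\psi\ne0$ some $P_{w_0\lambda}y_{\beta a}\psi$ is nonzero, which proves (i). Each $A_j$ is homogeneous of weight $-\beta\le0$, and $\R$ acts on $v_\pm\otimes v_\pm$ by $q^{-(\lambda,\lambda)}$. This proves (ii).

The relation $\R U_1U_2=U_2U_1\R$ is equivalent to $U_1\R U_2^*=U_2^*\R U_1$. By (ii), its matrix element between $\langle\psi\otimes v_+|$ and $|v_+\otimes\psi\rangle$ is~(\ref{eq:col}). Its matrix element between $\langle v_-\otimes\phi|$ and $|\chi\otimes v_-\rangle$ is~(\ref{eq:row}).
\end{proof}

\section{Coherent states and majorization}

Up to the choice of sides, the global family of coherent states of~\cite{Sk} is $C=U(v_+\otimes1)\in V\otimes\OO(G_q)$. The integrand in the resolution of unity is the projection $CC^*$.

\begin{defn}
Let $\tau$ be a density matrix on $V$. Its {\bf Husimi operator} and its {\bf Husimi density} are
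\[
Q_\tau=(\Tr\otimes\pi)\big((\tau\otimes1)CC^*\big),\qquad
\omega_\tau=Z(\lambda)^{-1}D^{1/2}Q_\tau D^{1/2}.
\]
\end{defn}

For $\tau=|\psi\rangle\langle\psi|$ we have $Q_\tau=f_\psi f_\psi^*$, and we write $\omega_\psi$ for $\omega_\tau$. By Lemma~\ref{lem:f}, $\omega_\tau$ is a density operator on $H$. The density $\omega_-$ of $\tau_-$ is diagonal, with eigenvalues
\begin{equation}\label{eq:spec}
\prod_{k=1}^l(1-x_k)x_k^{n_k},\qquad x_k=q^{2(\lambda^*+\rho,\beta_k)},\quad n\in\mathbb Z_+^l .
\end{equation}
Denote by $\|\omega\|_{(k)}$ the sum of the $k$ largest eigenvalues of a positive compact operator. It is the restriction of a norm (Ky Fan), and it takes the same value on $gg^*$ and $g^*g$.

\begin{theorem}\label{th:maj}
For every $G$, every $\lambda$ and every density matrix $\tau$ on $V_\lambda$,
\[
\|\omega_\tau\|_{(k)}\le\|\omega_-\|_{(k)},\qquad k=1,2,\dots
\]
Moreover, there is $c>0$, independent of $\tau$, such that
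\begin{equation}\label{eq:stab}
\|\omega_\tau\|\le\|\omega_-\|-c\,\big(1-\langle v_-,\tau v_-\rangle\big).
\end{equation}
\end{theorem}

\begin{proof}
By convexity it suffices to treat pure states. Put $g_\psi=Z(\lambda)^{-1/2}D^{1/2}f_\psi$ and $\psi_j=\kappa^{1/2}A_j\psi$. For a unit vector $\psi$, equation~(\ref{eq:col}) and Lemma~\ref{lem:f}(b) give
\begin{equation}\label{eq:key}
\omega_\psi=g_\psi g_\psi^*=\sum_jg_{\psi_j}^*g_{\psi_j},\qquad\sum_j\|\psi_j\|^2=1 .
\end{equation}
The second identity is the trace of the first.

The terms with $A_j$ a multiple of some $P_{w_0\lambda}y_{\beta a}$ add up to $t(\psi)\omega_-$, because $g_{v_-}$ is diagonal. Here $t$ is a quadratic form, and it is positive definite by the proof of Proposition~\ref{prop:sq}(i). So $t(\psi)\ge t_0>0$ on the unit sphere.

Let $M_k$ be the maximum of $\|\omega_\psi\|_{(k)}$ on the unit sphere, and let $\psi$ attain it. Every term of~(\ref{eq:key}) satisfies
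\[
\|g_{\psi_j}^*g_{\psi_j}\|_{(k)}=\|g_{\psi_j}g_{\psi_j}^*\|_{(k)}\le M_k\|\psi_j\|^2 .
\]
Therefore $M_k\le t(\psi)\|\omega_-\|_{(k)}+(1-t(\psi))M_k$, and so $M_k=\|\omega_-\|_{(k)}$.

Now let $\psi$ be any unit vector and $t=t(\psi)$. Let $\omega'$ be the sum of those terms of~(\ref{eq:key}) for which $A_j$ is a multiple of some $P_m$ with $m\ne w_0\lambda$. Its trace $s$ is at least a fixed positive multiple of $1-|\langle v_-,\psi\rangle|^2$. By Lemma~\ref{lem:f}(b), $\omega'$ kills the vector $e_0$ of degree zero.

Let $b_0>b_1$ be the two largest eigenvalues of $\omega_-$; the first has eigenvector $e_0$. We already know that $\|\omega'\|\le sb_0$. Splitting $H=\mathbb Ce_0\oplus e_0^\perp$ gives $\|t\omega_-+\omega'\|\le\max(tb_0,\,tb_1+sb_0)$. The remaining terms have total norm at most $(1-t-s)b_0$. Hence
\[
\|\omega_\psi\|\le b_0-\min\big(sb_0,\ t_0(b_0-b_1)\big),
\]
which implies~(\ref{eq:stab}).
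\end{proof}

\begin{cor}\label{cor:concave}
Let $\Phi:[0,\infty)\to\mathbb R$ be continuous and concave, with $\Phi(0)=0$. There is $c_\Phi\ge0$, positive if $\Phi$ is strictly concave, such that for all $\tau$
\[
\Tr\Phi(\omega_\tau)\ge\Tr\Phi(\omega_-)+c_\Phi\big(1-\langle v_-,\tau v_-\rangle\big).
\]
In particular, with $x_k$ as in~(\ref{eq:spec}),
\[
-\Tr\omega_\tau\log\omega_\tau\ \ge\ \sum_{k=1}^l\Big(-\log(1-x_k)-\frac{x_k\log x_k}{1-x_k}\Big),
\]
with equality if and only if $\tau=\tau_-$.
\end{cor}

\begin{proof}
On $[0,1]$ we have $\Phi(x)=ax+\int_{(0,1]}\min(x,u)\,d\nu(u)$, where $a\in\mathbb R$ and $\nu=-\Phi''$. For a density operator $\omega$,
\[
\Tr\min(\omega,u)=1-\max_{k\ge0}\big(\|\omega\|_{(k)}-ku\big).
\]
By Theorem~\ref{th:maj}, the difference $\Tr\min(\omega_\tau,u)-\Tr\min(\omega_-,u)$ is nonnegative. For $b_1<u<b_0$ it is at least
\[
\min\big(b_0-u,\ b_0-\|\omega_\tau\|,\ u-b_1\big),
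\]
as one sees from the cases $k=0$, $k=1$ and $k\ge2$. Integrate over $u$, and apply~(\ref{eq:stab}) on the middle third of $(b_1,b_0)$.
\end{proof}

{\it Remark.} By~(\ref{eq:key}), the map $\tau\mapsto\omega_\tau$ is a quantum channel. The channel of $G\times G'$ is the tensor product of those of $G$ and $G'$. So Theorem~\ref{th:maj} also shows that entangled inputs give no advantage: within this family of channels, the minimal output entropy is additive and all maximal output Schatten norms are multiplicative.

\section{Inequalities relative to the Haar state}

The trace on $B(H)$ is not invariant under $G_q$. The direct deformation of the classical Wehrl problem uses the Haar state instead.

\begin{defn}
For $1\le p<\infty$, the {\bf $L^p$ norm} of an operator $Q\ge0$ relative to $h$ is given by $\|Q\|_{p,h}^p=\Tr\big(D^{1/2p}QD^{1/2p}\big)^p$. The {\bf Wehrl entropy} of $\tau$ relative to $h$ is
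\[
S_h(\tau)=-S(\omega_\tau\|D)-\log Z(\lambda),
\]
where $S(\omega\|\sigma)=\Tr\omega(\log\omega-\log\sigma)$ is the relative entropy.
\end{defn}

These are the usual symmetric noncommutative $L^p$ norms. Neither quantity depends on the choice of $w$. If $Q_\tau$ commutes with $D$, they reduce to $h(Q_\tau^p)$ and $-Z(\lambda)^{-1}h(Q_\tau\log Q_\tau)$. By Lemma~\ref{lem:f},
\[
\|Q_\tau\|_{1,h}=Z(\lambda),\qquad\|Q_{\tau_-}\|_{p,h}^p=Z(p\lambda).
\]

\begin{theorem}\label{th:two}
For every $G$, $\lambda$ and $\tau$ we have $\|Q_\tau\|_{2,h}^2\le Z(2\lambda)$, with equality if and only if $\tau=\tau_-$.
\end{theorem}

\begin{proof}
By convexity, let $\tau=|\psi\rangle\langle\psi|$, and keep the vectors $\psi_j$ of~(\ref{eq:key}). Let $P$ project $V\otimes V$ onto the copy of $V_{2\lambda}$ generated by $v_+\otimes v_+$. Then $f_{\psi_j}f_\psi$ is the operator $f_{P(\psi_j\otimes\psi)}$ for the weight $2\lambda$. By~(\ref{eq:col}) and Lemma~\ref{lem:f},
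\begin{align*}
\|Q_\tau\|_{2,h}^2&=\Tr\big(f_\psi^*D^{1/2}f_\psi f_\psi^*D^{1/2}f_\psi\big)
=\sum_j\|D^{1/2}f_{\psi_j}f_\psi\|_{\rm HS}^2\\
&=Z(2\lambda)\sum_j\|P(\psi_j\otimes\psi)\|^2\le Z(2\lambda).
\end{align*}
Suppose equality holds. By Proposition~\ref{prop:sq}(i), $v_-\otimes\psi\in V_{2\lambda}$. On $V_{2\lambda}$ the operator $\R$ is $q^{-(\lambda,\lambda)}$ times the flip. So $\R(v_-\otimes\psi)=q^{-(\lambda,\lambda)}\psi\otimes v_-$. The component of the left side in $v_-\otimes V$ is $v_-\otimes K_{\lambda^*}\psi$. Hence $\psi\in\mathbb Cv_-$.
\end{proof}

\begin{theorem}\label{th:sun}
Let $G=SU(n)$. For every $\lambda$, every density matrix $\tau$ on $V_\lambda$ and every $1<p<\infty$,
\[
\|Q_\tau\|_{p,h}^p\le\prod_{\alpha>0}\frac{1-q^{2(\rho,\alpha)}}{1-q^{2(p\lambda+\rho,\alpha)}},
\qquad
S_h(\tau)\ge\sum_{\alpha>0}\frac{2(\lambda,\alpha)\,|\log q|}{q^{-2(\lambda+\rho,\alpha)}-1}.
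\]
In each inequality, equality holds if and only if $\tau=\tau_-$.
\end{theorem}

As $q\to1$, the two bounds tend to $\prod_\alpha(\rho,\alpha)/(p\lambda+\rho,\alpha)$ and $\sum_\alpha(\lambda,\alpha)/(\lambda+\rho,\alpha)$. These are the sharp constants of the classical problem. The next section is devoted to the proof.

\section{Tensor powers and the quantum moment map}

In this section $w=w_0$. For an operator $T$ on $M\otimes V$, put
\[
T[\tau]=(\id\otimes\Tr)\big(T(1\otimes\tau)\big)\in\End M,\qquad T[\psi]=T[\,|\psi\rangle\langle\psi|\,].
\]
We use the same notation on $M\otimes V_{\lambda^*}$. Let $v'$ be a unit highest weight vector of $V_{\lambda^*}$.

\begin{defn}
The {\bf quantum moment map} of $\tau$ in a module $M$ is the positive invertible operator $X_M=\Gamma[\tau]$. Put
\[
J_p(M)=\Tr\big(\varrho_M^{1/2p}X_M\varrho_M^{1/2p}\big)^p,
\]
and let $J_p^-(M)$ be its value for $\tau=\tau_-$.
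\end{defn}

Put $\R'=(\R^*)^{-1}$. It also intertwines $\Delta$ with $\Delta^{\rm op}$, and $\R'^*\R'=\Gamma^{-1}$. By~(\ref{eq:R}),
\begin{equation}\label{eq:diag}
\R(\xi\otimes v_-)=K_{\lambda^*}\xi\otimes v_-,\qquad
\R'(\xi\otimes v')=K_{\lambda^*}\xi\otimes v' .
\end{equation}
Hence $\Gamma[v_-]=\Gamma^{-1}[v']=K_{2\lambda^*}$. In particular $J_p^-(M)=\varphi_M(K_{2p\lambda^*})$, which is multiplicative under tensor products.

The first lemma transfers positivity from $V_{\lambda^*}$ to $V$. It applies to operators $T$ which need not be positive themselves.

\begin{lem}\label{lem:transfer}
Let $T$ be an invariant operator on $M\otimes V$.

(i) $T$ is determined by $T[v_-]$.

(ii) Suppose that $T[v_-]=T'[v']$ for some invariant $T'\ge0$ on $M\otimes V_{\lambda^*}$. Then for every $\tau$ there is $t>0$ with $T[\tau]\ge t\,T[v_-]\ge0$.
\end{lem}

\begin{proof}
Write $b_\chi=u_{v_-,\chi}$. Let $T_{ik}\in\End M$ be the blocks of $T$ in an orthonormal basis $(\xi_i)$ of $V$. Compressing~(\ref{eq:inv}) to $v_-$ gives
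\begin{equation}\label{eq:blocks}
(U^M)^*\big(T[v_-]\otimes1\big)U^M=\sum_{i,k}T_{ik}\otimes b_{\xi_i}b_{\xi_k}^* .
\end{equation}
The dual module of $V$ is $V_{\lambda^*}$, and evaluation at $v_-$ is a multiple of $\langle v'|$. So the elements $b_\chi^*$ are exactly the elements $u_{v',\eta}$ with $\eta\in V_{\lambda^*}$.

The vector $v_-\otimes v'$ generates $V\otimes V_{\lambda^*}$: applying $U^+$ gives $V\otimes v'$, and applying $U^-$ then gives everything. It follows that the products $b_{\xi_i}b_{\xi_k}^*$ are linearly independent. This proves (i).

For (ii), choose an orthonormal basis $(\eta_i)$ of $V_{\lambda^*}$ and write $u_{v',\eta_i}=b_{\chi_i}^*$. Compress~(\ref{eq:inv}) for $T'$ to $v'$ and use~(\ref{eq:row}). This shows that~(\ref{eq:blocks}) also equals
\[
\sum_{i,k}T'_{ik}\otimes b_{\chi_i}^*b_{\chi_k}
=\sum_j\sum_{i,k}T'_{ik}\otimes b_{A_j^*\chi_k}b_{A_j^*\chi_i}^* .
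\]
By linear independence we may apply the functional $b_\chi b_\phi^*\mapsto\langle\psi,\chi\rangle\langle\phi,\psi\rangle$. With $\iota(\xi)=\sum_k\langle\xi,\chi_k\rangle\eta_k$, the result is
\[
T[\psi]=\sum_jT'[\iota(A_j\psi)].
\]
Every term is positive. For $\psi=v_-$, Proposition~\ref{prop:sq}(ii) gives $T[v_-]=T'[\iota(v_-)]$. For any $\psi\ne0$, Proposition~\ref{prop:sq}(i) shows that one term is a positive multiple of this operator. Mixed states follow by linearity.
\end{proof}

The second lemma recovers the Husimi operator from large modules.

\begin{lem}\label{lem:limit}
For $1<p<\infty$ we have
$\displaystyle\ \liminf_{\mu\to\infty}\frac{J_p(V_\mu)}{J_p^-(V_\mu)}\ge\frac{\|Q_\tau\|_{p,h}^p}{Z(p\lambda)}$.
\end{lem}

\begin{proof}
Let $X=X_{V_\mu}$. Let $\mathsf C:H\to V_\mu\otimes H$ be the isometry $(\id\otimes\pi)\big(U(v_\mu\otimes1)\big)$. We have $\R(v_\mu\otimes\xi)=v_\mu\otimes K_{-\mu}\xi$. So~(\ref{eq:inv}) for $\Gamma$, compressed to $v_\mu$, gives
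\[
q^{2(\lambda,\mu)}\,\mathsf C^*(X\otimes1)\mathsf C
=\sum_mq^{2(\mu,\lambda-m)}(\Tr\otimes\pi)\big((\tau\otimes1)U^V(P_m\otimes1)(U^V)^*\big).
\]
As $\mu\to\infty$, this tends in norm to the term $m=\lambda$, which is $Q_\tau$.

Now use Lemma~\ref{lem:f} for the weight $\mu$, with $\kappa$ acting on $V_\mu$. Part (b) says that $\mathsf CD^s=(\kappa^s\otimes D^s)\mathsf C$. Part (c) says that $\Tr\mathsf C^*(y\otimes D)\mathsf C=Z(\mu)\Tr y$. Taking $y=\kappa$ gives $Z(\mu)\Tr\kappa=1$, so $\varrho_{V_\mu}=Z(\mu)\kappa$. Put $Y=\kappa^{1/2p}X\kappa^{1/2p}$. By Jensen's trace inequality,
\begin{align*}
\|\mathsf C^*(X\otimes1)\mathsf C\|_{p,h}^p
&=\Tr\big(\mathsf C^*(Y\otimes D^{1/p})\mathsf C\big)^p\\
&\le\Tr\mathsf C^*(Y^p\otimes D)\mathsf C=Z(\mu)\Tr Y^p=J_p(V_\mu).
\end{align*}
Thus $\liminf q^{2p(\lambda,\mu)}J_p(V_\mu)\ge\|Q_\tau\|_{p,h}^p$. On the other hand, summing over the weights of $V_\mu$ with multiplicity,
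\[
q^{2p(\lambda,\mu)}J_p^-(V_\mu)=\frac{\sum_mq^{2(p\lambda^*+\rho,\,m-w_0\mu)}}{\sum_mq^{2(\rho,\,m-w_0\mu)}}.
\]
By Weyl's character formula this tends to $Z(p\lambda^*)=Z(p\lambda)$.
\end{proof}

The third lemma is a rearrangement inequality for a state which is not a trace. Inequality~(\ref{eq:HT}) in its proof is a known comparison between two quantum R\'enyi divergences~(\cite{BHT,LHC}); we repeat the short argument.

\begin{lem}\label{lem:rearr}
Let $\sigma$ be an invertible density matrix and $s,c_1,\dots,c_k>0$. Let $0\le n_r\le1$ be matrices such that the numbers $t_r=\Tr\sigma n_r$ satisfy $1>t_1>\dots>t_k>0$. Define a matrix and a function on $[0,1]$ by
\[
B=s+\sum_rc_rn_r,\qquad B^\sharp=s+\sum_rc_r1_{[0,t_r]},
\]
and put $z=\Tr\sigma B=\int B^\sharp$. Then

(a) $\Tr\big(\sigma^{1/2p}B\sigma^{1/2p}\big)^p\le\int(B^\sharp)^p$ for $1<p<\infty$;

(b) $S\big(z^{-1}\sigma^{1/2}B\sigma^{1/2}\,\big\|\,\sigma\big)\le\int(B^\sharp/z)\log(B^\sharp/z)$.

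\noindent If equality holds in (a) or in (b), then every $n_r$ is a projection.
\end{lem}

\begin{proof}
(a) Let $a=p/(p-1)$. By duality there is $y\ge0$ with $\Tr y^a=1$ such that the Schatten $p$-norm of $\sigma^{1/2p}B\sigma^{1/2p}$ equals $\Tr\eta B$, where $\eta=\sigma^{1/2p}y\sigma^{1/2p}$. For $x\ge0$ put $e(x)=\Tr(\eta-x\sigma)_+$. This function is convex, has slopes in $[-1,0]$, and vanishes for large $x$. Hence $e(x)=\int_0^1(F-x)_+$ for a nonincreasing function $F\ge0$ on $[0,1]$.

Put $\eta_u=(\sigma+u)^{-1/2}\eta\,(\sigma+u)^{-1/2}$. By Sylvester's law of inertia, the number of eigenvalues of $\eta_u$ above $x$ equals the number of eigenvalues of $\eta-x\sigma$ above $xu$. The integral of this number over $u>0$ is $e(x)/x$. The Araki--Lieb--Thirring inequality~(\cite{Ar}) states that $\Tr(AyA)^a\le\Tr y^aA^{2a}$ for $A\ge0$ and $a\ge1$. Therefore
\begin{equation}\label{eq:HT}
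\begin{split}
\int_0^1F^a&=a(a-1)\int_0^\infty x^{a-2}e(x)\,dx=(a-1)\int_0^\infty\Tr\eta_u^a\,du\\
&\le(a-1)\int_0^\infty\Tr\big(y^a\sigma^{a-1}(\sigma+u)^{-a}\big)\,du=1 .
\end{split}
\end{equation}
For every $x\ge0$ we have $\Tr\eta n_r\le xt_r+e(x)$. The right side equals $\int_0^{t_r}F$ whenever $F(t_r+)\le x\le F(t_r-)$. Also $\Tr\eta=\int F$. So $\Tr\eta B\le\int B^\sharp F\le\|B^\sharp\|_p$, by H\"older's inequality.

In case of equality, $F$ is proportional to $(B^\sharp)^{p-1}$, so it jumps at each $t_r$. For every $x$ within that jump, $\Tr(\eta-x\sigma)n_r=\Tr(\eta-x\sigma)_+$. Choose $x$ with $\eta-x\sigma$ invertible. Then $n_r$ must be its positive spectral projection.

(b) Rescale so that $z=1$, and put $\omega=\sigma^{1/2}B\sigma^{1/2}$. {\sc Frenkel}'s formula~(\cite{Fr}; see also~\cite{HT}) reads
\[
S(\omega\|\sigma)=\int_0^\infty\big(\Tr(\omega-x\sigma)_+-(1-x)_+\big)\frac{dx}x .
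\]
The same formula with $\int(B^\sharp-x)_+$ in place of the trace gives $\int B^\sharp\log B^\sharp$. So it suffices to show that $\Tr(\omega-x\sigma)_+\le\int(B^\sharp-x)_+$.

The two sides agree unless $s<x<s+\sum c_r$. In that range write $x=s+\sum c_r\theta_r$, with $\theta=(1,\dots,1,\theta_j,0,\dots,0)$ and $0\le\theta_j\le1$. Let $\Pi$ be the positive spectral projection of $\omega-x\sigma$, and put $\sigma_r=\sigma^{1/2}n_r\sigma^{1/2}$. Then
\begin{align*}
\Tr(\omega-x\sigma)_+&=\sum_rc_r\big((1-\theta_r)\Tr\Pi\sigma_r-\theta_r\Tr\Pi(\sigma-\sigma_r)\big)\\
&\le\sum_rc_r(1-\theta_r)t_r=\int(B^\sharp-x)_+ .
\end{align*}
Equality in (b) forces equality here for all $x$, by continuity. Taking $0<\theta_j<1$, we get $\Pi\sigma_j=\sigma_j$ and $\Pi(\sigma-\sigma_j)=0$. Thus $\sigma_j=\Pi\sigma=\sigma\Pi$, and $n_j=\Pi$.
\end{proof}

So far $G$ was arbitrary. {\it From now on $G=SU(n)$.} Let $L=\mathbb C^n$ be the vector module, with orthonormal basis $\zeta_1,\dots,\zeta_n$ of weights $\varepsilon_1,\dots,\varepsilon_n$. Let $\varpi_r$ be the fundamental weights, and let $p_r$ project onto the span of $\zeta_{r+1},\dots,\zeta_n$. Put $I=\{r:(\lambda^*,\alpha_r)>0\}$ and $t_r=\varphi_L(p_r)$. On $L$ we have
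\begin{equation}\label{eq:layers}
K_{2\lambda^*}=s+\sum_{r\in I}c_rp_r,\qquad s=q^{2(\lambda^*,\varepsilon_1)},\quad
c_r=q^{2(\lambda^*,\varepsilon_{r+1})}-q^{2(\lambda^*,\varepsilon_r)}>0 .
\end{equation}

\begin{prop}\label{prop:step}
For every module $M$ there are operators $N_r$ on $L\otimes M$, $r\in I$, such that
\[
X_{L\otimes M}=s\,(1\otimes X_M)+\sum_{r\in I}c_rN_r,\quad
0\le N_r\le1\otimes X_M,\quad
(\varphi_L\otimes\id)(N_r)=t_rX_M .
\]
Moreover, $N_r\ge t\,p_r\otimes K_{2\lambda^*}$ for some $t>0$. Consequently, for $1<p<\infty$,
\begin{equation}\label{eq:step}
J_p(L\otimes M)\le J_p^-(L)\,J_p(M).
\end{equation}
\end{prop}

\begin{proof}
Fix $r\in I$. We first construct invariant operators $B_r$ on $L\otimes V$ and $B_r'$ on $L\otimes V_{\lambda^*}$ with
\begin{equation}\label{eq:B}
B_r\le1,\qquad B_r'\ge0,\qquad B_r[v_-]=B_r'[v']=p_r .
\end{equation}
Suppose first that $\lambda^*=\varpi_r$, so that $\lambda=\varpi_{n-r}$. Put $b=q^{-2r/n}$ and $a=q^2b$. Then $K_{2\varpi_r}=a+(b-a)p_r$ on $L$. By~(\ref{eq:top}), $\Gamma\le b$ on $L\otimes V_{\varpi_{n-r}}$ and $\Gamma^{-1}\ge a$ on $L\otimes V_{\varpi_r}$. So we may take
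\[
B_r=\frac{\Gamma-a}{b-a},\qquad B_r'=\frac{\Gamma^{-1}-a}{b-a}.
\]
For general $\lambda$, tensor these operators with the identity and compress them along the isometric embeddings
\[
V\subset V_{\varpi_{n-r}}\otimes V_{\lambda-\varpi_{n-r}},\qquad
V_{\lambda^*}\subset V_{\varpi_r}\otimes V_{\lambda^*-\varpi_r}.
\]
The embeddings send $v_-$ and $v'$ to products of lowest and of highest weight vectors, respectively. Hence~(\ref{eq:B}) persists.

Next consider the operators
\[
T_r=\R_{23}^*(B_r)_{13}\R_{23}\ \mbox{ on }L\otimes M\otimes V,\qquad
T_r'=\R_{23}'^*(B_r')_{13}\R_{23}'\ \mbox{ on }L\otimes M\otimes V_{\lambda^*}.
\]
Both are invariant, because $\R$ and $\R'$ intertwine $\Delta$ with $\Delta^{\rm op}$. Also $T_r'\ge0$. By~(\ref{eq:diag}),
\[
T_r[v_-]=T_r'[v']=p_r\otimes K_{2\lambda^*}.
\]
Put $N_r=T_r[\tau]$. Lemma~\ref{lem:transfer}(ii) gives the lower bounds on $N_r$, and $B_r\le1$ gives the upper bound. The operator $(\varphi_L\otimes\id)(B_r)$ is invariant on $V$, hence scalar. Testing on $v_-$ shows that it equals $t_r$, which gives the partial trace of $N_r$.

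By~(\ref{eq:layers}), the invariant operators $\Gamma_{L\otimes M,V}$ and $s\,(1\otimes\Gamma_{M,V})+\sum c_rT_r$ have the same compression to $v_-$. By Lemma~\ref{lem:transfer}(i) they coincide. This gives the formula for $X_{L\otimes M}$.

It remains to prove~(\ref{eq:step}). Put $Y=\varrho_M^{1/2p}X_M\varrho_M^{1/2p}$, and write $\varrho_M^{1/2p}X_M^{1/2}=Y^{1/2}\Upsilon$ with $\Upsilon$ unitary. Define
\[
n_r=(1\otimes\Upsilon X_M^{-1/2})\,N_r\,(1\otimes X_M^{-1/2}\Upsilon^*),\qquad
\sigma=\varrho_L\otimes Y^p/\Tr Y^p .
\]
Then $0\le n_r\le1$. Also $(\varphi_L\otimes\id)(n_r)=t_r1$, so $\Tr\sigma n_r=t_r$. In the notation of Lemma~\ref{lem:rearr},
\[
J_p(L\otimes M)=J_p(M)\Tr\big(\sigma^{1/2p}B\sigma^{1/2p}\big)^p .
\]
The projections $p_r$ are nested, so $\int(B^\sharp)^p=J_p^-(L)$ by~(\ref{eq:layers}). Now apply Lemma~\ref{lem:rearr}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sun}]
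Put $\vartheta_p=J_p(L)/J_p^-(L)$. Taking $M$ trivial in~(\ref{eq:step}) gives $\vartheta_p\le1$. Iterating~(\ref{eq:step}) gives
\[
J_p(L^{\otimes N})/J_p^-(L^{\otimes N})\le\vartheta_p\qquad(N\ge1).
\]
Let $d_N(\mu)$ be the multiplicity of $V_\mu$ in $L^{\otimes N}$. The operators $X$ and $K_{2\rho}$ respect this decomposition. Hence the left side equals
\[
\sum_\mu\mathbb P_N(\mu)\frac{J_p(V_\mu)}{J_p^-(V_\mu)},\qquad
\mathbb P_N(\mu)=\frac{d_N(\mu)\Tr_{V_\mu}K_{2(p\lambda^*+\rho)}}{\big(\Tr_LK_{2(p\lambda^*+\rho)}\big)^N}.
\]
Multiplicities and characters do not depend on $q$. So $\mathbb P_N$ is the Schur--Weyl distribution of the probability vector proportional to $(q^{2(p\lambda^*+\rho,\varepsilon_i)})_i$. By the theorem of {\sc Keyl} and {\sc Werner}~(\cite{KW}), the row lengths of the Young diagram, divided by $N$, converge in probability to the ordered entries of this vector. These entries are distinct, so $\mu\to\infty$ in probability. All terms are nonnegative, and Lemma~\ref{lem:limit} yields
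\begin{equation}\label{eq:final}
\|Q_\tau\|_{p,h}^p\le\vartheta_p\,Z(p\lambda)\le Z(p\lambda).
\end{equation}

The sandwiched R\'enyi divergence of order $p>1$ of $\omega_\tau$ from $D$ is $\frac1{p-1}\log\big(\|Q_\tau\|_{p,h}^p/Z(\lambda)^p\big)$. It dominates $S(\omega_\tau\|D)$, in infinite dimension as well~(\cite{Je}). Letting $p\downarrow1$ in~(\ref{eq:final}), we obtain
\[
S_h(\tau)\ge-\frac d{dp}\Big|_{p=1}\log Z(p\lambda)-\vartheta',\qquad
\vartheta'=\lim_{p\downarrow1}\frac{\log\vartheta_p}{p-1}\le0 .
\]
The first term is the stated bound, and it equals $S_h(\tau_-)$. In finite dimension the sandwiched divergence tends to the relative entropy as $p\downarrow1$. So $\vartheta'$ is the left side minus the right side of Lemma~\ref{lem:rearr}(b), for $\sigma=\varrho_L$ and $B=X_L$.

Suppose that one of the inequalities of the theorem is an equality. Then $\vartheta_p=1$ or $\vartheta'=0$. By Lemma~\ref{lem:rearr}, the operators $N_r$ for trivial $M$ are projections. Since $N_r\ge tp_r$, we have $N_r\ge p_r$. Since $\varphi_L(N_r)=\varphi_L(p_r)$ and $\varphi_L$ is faithful, $N_r=p_r$. Thus $X_L=K_{2\lambda^*}$.

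Let $\bar m=\sum_m\Tr(\tau P_m)\,m$ be the mean weight of $\tau$. The component of $\R(\zeta_i\otimes\psi)$ in $\zeta_i\otimes V$ is $\zeta_i\otimes K_{-\varepsilon_i}\psi$. By Jensen's inequality,
\[
q^{2(\lambda^*,\varepsilon_i)}=\langle\zeta_i,X_L\zeta_i\rangle\ge\Tr(\tau K_{-2\varepsilon_i})\ge q^{-2(\bar m,\varepsilon_i)} .
\]
So $(\lambda^*+\bar m,\varepsilon_i)\le0$ for all $i$. As $\sum\varepsilon_i=0$, this forces $\bar m=w_0\lambda$. This weight is a vertex of the weight polytope and has multiplicity one. Hence $\tau=\tau_-$.
\end{proof}

\section{Comments on $SU_q(2)$ and on the dispersion}

For the representation of $SU_q(2)$ of dimension $d+1$ we have $Q_{\tau_-}=(\mathsf c^*\mathsf c)^d$. The density $\omega_-$ has a geometric spectrum with ratio $q^{2d+2}$. Theorem~\ref{th:sun} reads
\[
\|Q_\tau\|_{p,h}^p\le\frac{1-q^2}{1-q^{2pd+2}},\qquad
S_h(\tau)\ge\frac{2d\,|\log q|}{q^{-2d-2}-1}.
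\]
The last bound deforms Lieb's value $d/(d+1)$. For $d=1$ and $\psi=v_+$, the reordering~(\ref{eq:col}) is the familiar relation
\[
\mathsf a\mathsf a^*=\mathsf a^*\mathsf a+(1-q^2)\,\mathsf c^*\mathsf c .
\]
In that case $\|Q_\tau\|_{2,h}^2=(1-q^2+q^4)Z(2\lambda)$. So the highest weight vector is {\it not} extremal. Classically the whole coherent orbit is extremal; the deformation selects one point of it.

One of the suggestions in~\cite[Section 8]{Sk} is to look for a dispersion which is defined on the family $C$ and is minimal there. This weaker property is elementary. On $V\otimes V$ write $\Gamma=q^{-2\Omega}$, so that $\Omega$ deforms the split Casimir element. Let ${\cal A}$ be a unital $*$-algebra, and let $\xi\in V\otimes{\cal A}$ satisfy $\xi^*\xi=1$. Put
\[
\delta(\xi)=c(\lambda)-(\xi_1\xi_2)^*\,\Omega\,(\xi_1\xi_2)\in{\cal A}.
\]
For $q=1$ and ${\cal A}=\mathbb C$ this is the dispersion of~\cite{DF}. By~(\ref{eq:top}), $\delta(\xi)\ge2(\lambda,\rho)$. Equality holds for $\xi=v_\pm$. It also holds for $\xi=C$, because $C_1C_2=U_1U_2(v_+\otimes v_+\otimes1)$ lies in $V_{2\lambda}\otimes\OO(G_q)$.

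Another suggestion there is to extend the argument with the square of the moment map. For $SU_q(n)$, the inequality $J_2(L)\le J_2^-(L)$ is a statement of this kind. Formula~(\ref{eq:final}) shows that a deficit in it forces a deficit for the Husimi operator.

\section{Open question: the Haar state in other types}

We expect Theorem~\ref{th:sun} to hold for every $G$. Theorem~\ref{th:two} and the classical result~\cite{Zh} support this, but we have not proved it. Lemmas~\ref{lem:transfer}, \ref{lem:limit} and~\ref{lem:rearr} hold in all types. What is missing is~(\ref{eq:B}), for which we used that a fundamental weight takes only two values on the weights of $\mathbb C^n$.

It also remains to decide whether $h(\Phi(Q_\tau))\le h(\Phi(Q_{\tau_-}))$ for every convex function $\Phi$. For $\Phi(x)=x^p$ with $p>1$, this would imply the $L^p$ bounds above, by the Araki--Lieb--Thirring inequality.

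\end{document}
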